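\documentclass[a4paper,12pt]{scrartcl}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}
\setkomafont{disposition}{\normalfont\bfseries}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{deph}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\Diag}{\cat{Diag}}
\newcommand{\Col}{\cat{Col}}
\newcommand{\Psh}{\mathcal{P}}
\newcommand{\Wmin}{W_{\min}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\red}{\mathsf{r}}
\newcommand{\blue}{\mathsf{b}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
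\DeclareMathOperator*{\colim}{colim}

\title{Cocomplete $\infty$-categories are algebras of the monad of diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pseudoalgebra over the monad of diagrams is an ordinary category with an operation which turns each small diagram into an object, and which can be performed either at once or in stages. Colimits give such an operation. Perrone and Tholen showed that there are others, and conjectured that the general one is an oplax colimit in a 2-category. We classify these algebras up to homotopy.

Every algebra has a canonical class of weak equivalences. We prove that inverting them gives a cocomplete $\infty$-category, in which the operation becomes the colimit, partial evaluations become left Kan extensions, and every coherent diagram comes from a strictly commutative one.

Our main result is the converse. Every cocomplete $\infty$-category arises in this way, and the homotopy theory of algebras and their weak morphisms is equivalent to that of cocomplete $\infty$-categories. The algebras given by oplax colimits already suffice, so that the conjecture holds up to weak equivalence. Directed graphs show that it fails up to equivalence.
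\end{abstract}

\tableofcontents

\section{Introduction}

A colimit can be computed in stages, by first taking the colimits of parts of the diagram. Perrone and Tholen \cite{PT} express this by saying that a cocomplete category is a pseudoalgebra over Guitart's \emph{monad of diagrams} $\Diag$, and they identify the intermediate stages with left Kan extensions. Spelled out, a pseudoalgebra is a category $\cat A$ with a functor $c:\Diag(\cat A)\to\cat A$ which sends a one-object diagram to its object, and which satisfies the ``Fubini law''
\[
 c\big(j\mapsto c\big(k\mapsto E(j,k)\big)\big)\;\cong\; c\big((j,k)\mapsto E(j,k)\big),
\]
both up to coherent isomorphism. On the right, $(j,k)$ ranges over a Grothendieck construction.

These axioms mention no universal property, and $c$ need not be the colimit. For example, the Grothendieck construction itself makes $\cat{Cat}$ into a pseudoalgebra. So what is $c$ in general? It is conjectured in \cite[Section~2.5.4]{PT} that it should be an oplax colimit in a 2-category.

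The answer given here is that $c$ is a \emph{homotopy colimit}, and that all homotopy colimits occur. Let $\cat 2$ be the walking arrow, and write $\cat 2\otimes a$ for the value of $c$ on the constant diagram of shape $\cat 2$ at $a$. We think of it as a cylinder. Let $\Wmin$ be the smallest class of arrows of $\cat A$ which contains the identities and the projections $\cat 2\otimes a\to a$, has the 2-out-of-6 property, and is closed under $c$. Let
\[
 \Lambda(\cat A)=\cat A[\Wmin^{-1}]
\]
be the $\infty$-categorical localization. It depends only on the pseudoalgebra.

\begin{mainthm}
\leavevmode
\begin{enumerate}
\item For every pseudoalgebra $(\cat A,c)$, the $\infty$-category $\Lambda(\cat A)$ is cocomplete, and $\cat A\to\Lambda(\cat A)$ takes $c(D)$ to the colimit of $D$. For every small category $\cat J$, the $\infty$-category $\Fun(\cat J,\Lambda(\cat A))$ is the localization of $\Fun(\cat J,\cat A)$ at the pointwise weak equivalences.
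\item Every cocomplete $\infty$-category is equivalent to $\Lambda(\cat A)$ for some pseudoalgebra $\cat A$. One can take for $\cat A$ a 2-category with oplax colimits.
\item The functor $\Lambda$ exhibits the $\infty$-category of cocomplete $\infty$-categories and cocontinuous functors as a localization of the category of pseudoalgebras and weak morphisms.
\end{enumerate}
\end{mainthm}

A \emph{weak morphism} is a functor which preserves $\Wmin$ and commutes with $c$ up to weak equivalence. The theorem says that a cocomplete $\infty$-category, with all of its higher structure, can be specified by an ordinary category with a single associative operation. The data include no enrichment, no cofibrations, and no weak equivalences. The theorem also shows that the conjecture of Perrone and Tholen is true up to weak equivalence. Taken literally, it is false (Proposition~\ref{graphs}).

The difficulty in part~2 is that the weak equivalences cannot be chosen: they have to be forced by the operation. The usual models do not help. We show that no pointed category of spaces, spectra or chain complexes admits a homotopy colimit satisfying the Fubini law up to isomorphism (Proposition~\ref{nogo}). We use instead \emph{coloured diagrams}. Some nodes of such a diagram are provisional: they are Kan extensions of the others, and morphisms may discard them. An oplax colimit, however, can make a provisional node permanent. This forces a diagram and its colimit to become weakly equivalent.

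The prototype of our statement is Thomason's theorem that symmetric monoidal categories model all connective spectra \cite{Tho95}. Our weak equivalences are modelled on Grothendieck's basic localizers. For the free algebra on one object, which is $\cat{Cat}$, their identification is a conjecture of Grothendieck proved by Cisinski \cite{Cis04}, and we use that theorem. H\"ormann \cite{Hor} extended it to diagrams in a site with finite limits, and our treatment of free algebras in Section~\ref{secimage} is a variant of his result. Szumi{\l}o \cite{Szu} showed that cocomplete $\infty$-categories are modelled by cofibration categories, and cocompleteness and rectification are known for localizations of categories with cofibrations \cite[Chapter~7]{Cis19}. Without cofibrations, Rodr\'iguez Gonz\'alez \cite{RG} derived the universal property of homotopy colimits and Kan extensions, on the level of homotopy categories, from axioms on a geometric realization. As far as we know, the Main Theorem for general algebras and the construction behind it are new.

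\paragraph{Outline.}
Section~\ref{secalg} introduces the algebras and their weak equivalences, and gives the counterexample. Section~\ref{secimage} treats free algebras, by means of a space-valued version of the image presheaf of \cite{PT}. In Section~\ref{secrec} we prove part~1 of the Main Theorem, more generally for operations which are associative only up to weak equivalence. Section~\ref{seccol} contains the main construction. In Section~\ref{secclass} we deduce parts~2 and~3, and compare our algebras with the usual models. Two general facts about localizations are proved in Appendix~\ref{app}.

\paragraph{Setting, notation, and conventions.}
We distinguish small, large and huge sets by means of universes. Ordinary categories are large and locally small unless stated otherwise, and diagrams are small. Our $\infty$-categories are large, but not necessarily locally small. The words ``cocomplete'' and ``cocontinuous'' refer to small colimits.

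We use \cite{HTT} as our reference for $\infty$-categories, and ``cofinal'' is meant in its sense. Right adjoints are cofinal. Every small $\infty$-category receives a cofinal functor from a small ordinary category \cite[4.2.3.14]{HTT}, so it suffices to consider colimits of ordinary shape.

A \emph{relative category} $(\cat A,W)$ is a category with a wide subcategory of weak equivalences, and a \emph{relative functor} is one that preserves them. We write $\cat A[W^{-1}]$ for the $\infty$-categorical localization. A \emph{DK-equivalence} is a relative functor inducing an equivalence of localizations. Functor categories have the pointwise weak equivalences. We write $f\sim g$ if two functors are joined by a finite zigzag of natural weak equivalences. A \emph{relative equivalence} is a pair of relative functors with $fg\sim\id$ and $gf\sim\id$. Such functors are DK-equivalences, and they remain a relative equivalence after applying $\Fun(\cat J,-)$.

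\section{Algebras and their weak equivalences}\label{secalg}

\subsection{The monad of diagrams}

We recall the notation of \cite[Section~2]{PT}. The monad goes back to Guitart \cite{Gui}.

An object of $\Diag(\cat C)$ is a functor $D:\cat J\to\cat C$ whose \emph{shape} $\cat J$ is small. A morphism $D\to D'$ is a pair $(R,\rho)$, with $R:\cat J\to\cat J'$ and $\rho:D\Rightarrow D'R$. A 2-cell $(R,\rho)\Rightarrow(R',\rho')$ is a natural transformation $\alpha:R\Rightarrow R'$ with $D'\alpha\circ\rho=\rho'$. A functor $f$ acts on diagrams by composition, and we write $f_*$ for this action.

The unit $\eta$ sends an object to the corresponding diagram of shape $\cat 1$. Thus a morphism $D\to\eta x$ is a cocone with tip $x$. The multiplication takes $E:\cat J\to\Diag(\cat C)$, where $Ej$ has shape $\cat K_j$, to the diagram $\mu E:(j,k)\mapsto(Ej)(k)$ on the Grothendieck construction $\int_j\cat K_j$.

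A \emph{pseudoalgebra} is a category $\cat A$ with a functor $c:\Diag(\cat A)\to\cat A$ and natural isomorphisms $c\eta\cong\id$ and $cc_*\cong c\mu$, subject to two coherence conditions \cite[Appendix~A]{PT}. The \emph{free} pseudoalgebra on $\cat C$ is $(\Diag(\cat C),\mu)$.

We write $\Delta_{\cat J}a$ for the constant diagram at $a$, and put $\cat J\otimes a=c(\Delta_{\cat J}a)$. In a free algebra, $\cat J\otimes D$ is the composite of $D:\cat K\to\cat C$ with the projection $\cat J\times\cat K\to\cat K$.

\subsection{Oplax colimits give algebras}

Let $D:\cat J\to\cat A$ be a diagram in the underlying category of a strict 2-category. A \emph{lax cocone} under $D$ with tip $a$ consists of 1-cells $u_j:Dj\to a$ and 2-cells $u_f:u_j\Rightarrow u_{j'}\circ Df$ for $f:j\to j'$, such that $u_{\id}=\id$ and $u_{gf}=(u_g\,Df)\circ u_f$. A morphism of lax cocones is a family of 2-cells $u_j\Rightarrow v_j$ commuting with the $u_f$ and $v_f$. An \emph{oplax colimit} is a lax cocone with tip $c(D)$ which induces, for all $a$, an isomorphism between $\cat A(c(D),a)$ and the category of lax cocones with tip $a$.

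The following is well known, compare \cite{GV} and \cite[Proposition~2.2]{PT}.

\begin{prop}\label{oplaxalg}
The underlying category of a 2-category with chosen oplax colimits is a pseudoalgebra. The 2-category $\Diag(\cat C)$ has oplax colimits, given by $\mu$.
\end{prop}

\begin{proof}
Lax cocones can be restricted along morphisms of diagrams, so $c$ is a functor. A lax cocone under $\eta a$ is a 1-cell out of $a$, so $c\eta\cong\id$.

Each arrow of a Grothendieck construction is uniquely a chosen opcartesian arrow followed by an arrow in a fibre. Hence a lax cocone under $\mu E$ amounts to lax cocones $u^j$ under the $Ej$, together with morphisms $u^j\to(Ef)^*u^{j'}$ for $f:j\to j'$, compatible with identities and composition. This is a lax cocone under $c_*E$, and so $cc_*\cong c\mu$ by the Yoneda lemma. In each coherence condition the two sides induce the same regrouping of the data of a lax cocone, and so they are equal.

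By the same factorization of arrows, a morphism $\mu E\to D'$ amounts to morphisms $Ej\to D'$ together with 2-cells forming a lax cocone, and similarly for 2-cells.
\end{proof}

\subsection{Not all algebras are oplax colimits}

In every pseudoalgebra, the morphisms $\eta(Dj)\to D$ induce maps $\iota_j:Dj\to c(D)$. For the algebras of Proposition~\ref{oplaxalg}, these are the legs of the universal lax cocone.

\begin{prop}\label{graphs}
There is a pseudoalgebra $(\cat A,c)$ such that $\cat A$ has no 2-category structure in which the maps $\iota_j$ are the legs of oplax colimits.
\end{prop}

\begin{proof}
Let $\cat A$ be the category of directed graphs, in the sense of sets with a binary relation $\leadsto$. Give $c(D)=\coprod_jDj$ the relation
\[
 (j,x)\leadsto(j',x')\quad\Longleftrightarrow\quad Df(x)\leadsto x'\text{ for some }f:j\to j',
\]
and let $c(R,\rho)$ send $(j,x)$ to $(Rj,\rho_jx)$. Clearly $c\eta\cong\id$. Both $c(c_*E)$ and $c(\mu E)$ have the triples $(j,k,x)$ as vertices. In both, $(j,k,x)\leadsto(j',k',x')$ if and only if some arrow $(j,k)\to(j',k')$ takes $x$ to a vertex with an edge to $x'$. The coherence conditions hold since all the maps involved are rebracketings.

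Suppose that there is a 2-category structure as in the statement. Let $p$ be the graph with one vertex and no edges. Then $\cat 2\otimes p=p\sqcup p$, and there is a 2-cell between its two inclusions. By whiskering, there is a 2-cell from any map $p\to X$ to any other.

Now take the path $X=(x\leadsto y\leadsto z)$, and let $D$ be the parallel pair $x,y:p\rightrightarrows X$. Its shape has no composable non-identity arrows. Hence $x:p\to X$ and $\id_X$ are the legs of a lax cocone, and there must be a map $c(D)\to X$. But if $v\in c(D)$ is the vertex coming from $p$, then $v\leadsto y\leadsto z$ and $v\leadsto z$. No three vertices of $X$ are related in this way.
\end{proof}

The proof uses only the existence of a map out of $c(D)$, so it also excludes oplax colimits in the bicategorical sense.

\subsection{Localizers}

\begin{deph}
Let $c:\Diag(\cat A)\to\cat A$ be a functor. A \emph{localizer} is a class $W$ of arrows of $\cat A$ with the following properties.
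\begin{itemize}
\item[(L1)] It contains the identities, and if $gf,hg\in W$, then $f,g,h,hgf\in W$.
\item[(L2)] It contains the projection $\cat 2\otimes a\to\cat 1\otimes a$ for every object $a$.
\item[(L3)] If $D$ and $D'$ have the same shape, and $\rho:D\Rightarrow D'$ has its components in $W$, then $c(\id,\rho)\in W$.
\end{itemize}
We write $\Wmin$ for the intersection of all localizers. For a pseudoalgebra $\cat A$, we put $\Lambda(\cat A)=\cat A[\Wmin^{-1}]$.
\end{deph}

By (L1), a localizer contains the isomorphisms and has the 2-out-of-3 property. If $c$ is the colimit functor of a cocomplete category $\cat A$, the isomorphisms form a localizer, and so $\Lambda(\cat A)\simeq\cat A$.

Call a 1-cell $f$ of a 2-category a \emph{homotopy equivalence} if there is a 1-cell $g$ such that $fg$ and $gf$ are joined to identities by zigzags of 2-cells.

\begin{lemma}\label{homotopy}
In a 2-category with oplax colimits, every localizer contains the homotopy equivalences.
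\end{lemma}

\begin{proof}
By (L2), the two sections $\iota_0,\iota_1:a\to\cat 2\otimes a$ lie in $W$. A 2-cell $u\Rightarrow v$ gives a map $w$ out of $\cat 2\otimes a$ with $w\iota_0=u$ and $w\iota_1=v$, so $u\in W$ if and only if $v\in W$. Hence $fg$ and $gf$ lie in $W$, and (L1) gives $f\in W$.
\end{proof}

For part~1 of the Main Theorem much less than a pseudoalgebra is needed.

\begin{deph}
A \emph{homotopy algebra} is a category $\cat A$ with a functor $c:\Diag(\cat A)\to\cat A$ and a localizer $W$, such that $c\eta\sim\id$ and $cc_*\sim c\mu$.
\end{deph}

No coherence is required of the two zigzags. A pseudoalgebra with any localizer is a homotopy algebra. When no localizer is mentioned, we mean $\Wmin$.

\section{Image presheaves of spaces}\label{secimage}

In this section we compute $\Lambda$ for free algebras. Let $\Psh(\cat C)$ be the closure of the representables under small colimits in the $\infty$-category of presheaves of spaces on $\cat C$, and let $y:\cat C\to\Psh(\cat C)$ be the Yoneda embedding. Every functor $\gamma$ from $\cat C$ to a cocomplete $\infty$-category has an essentially unique cocontinuous extension $\gamma_!$ to $\Psh(\cat C)$ \cite[5.3.6.2]{HTT}.

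\begin{deph}
For a diagram $D$ in $\cat C$, let $H(D):\cat C^\op\to\cat{Cat}$ send $x$ to the comma category $x/D$. The \emph{image presheaf} $\im D$ is the presheaf of classifying spaces $x\mapsto|x/D|$.
\end{deph}

Taking $\pi_0$ gives the image presheaf of \cite[Section~3]{PT}. We have $x/\mu E\cong\int_jx/Ej$, and by Thomason's theorem \cite{Tho79} the classifying space of a Grothendieck construction is naturally the colimit of the classifying spaces of its fibres. Therefore
\begin{equation}\label{immu}
 \im(\mu E)\simeq\colim_j\im(Ej),
\end{equation}
naturally in $E$. Taking $E=\eta_*D$ gives $\im D\simeq\colim yD$. So $\im$ lands in $\Psh(\cat C)$, and $\gamma_!\circ\im$ is the functor $D\mapsto\colim\gamma D$. In particular, $\im$ inverts $(R,\id):DR\to D$ whenever $R$ is cofinal.

\begin{thm}\label{free}
Let $\cat C$ be a category.
\begin{enumerate}
\item A morphism of the free algebra $\Diag(\cat C)$ lies in $\Wmin$ if and only if $\im$ inverts it.
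\item For every small $\cat J$, the functor $\Fun(\cat J,\Diag(\cat C))\to\Fun(\cat J,\Psh(\cat C))$ is a localization at the pointwise weak equivalences. Two objects with equivalent images are joined by a zigzag of pointwise weak equivalences.
\end{enumerate}
In particular, $\Lambda(\Diag(\cat C))\simeq\Psh(\cat C)$.
\end{thm}

For categories with finite limits, and with different axioms for localizers, the corresponding result is due to H\"ormann \cite{Hor}. We need arbitrary $\cat C$, so we give a proof. It rests on the following theorem.

\begin{thm}[Cisinski \cite{Cis04}]\label{cisinski}
Let $\mathcal W$ be a class of functors between small categories such that:
\begin{enumerate}
\item $\mathcal W$ contains the identities, has the 2-out-of-3 property, and contains $p$ whenever $ps=\id$ and $sp\in\mathcal W$;
\item $\cat I\to\cat 1$ lies in $\mathcal W$ whenever $\cat I$ has a terminal object;
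\item a functor $u:\cat I\to\cat I'$ over $\cat K$ lies in $\mathcal W$ whenever all the $u/k:\cat I/k\to\cat I'/k$ do.
\end{enumerate}
Then $\mathcal W$ contains all weak homotopy equivalences.
\end{thm}

\begin{lemma}\label{constant}
If $u:\cat I\to\cat I'$ is a weak homotopy equivalence and $x\in\cat C$, then $\Delta_{\cat I}x\to\Delta_{\cat I'}x$ lies in $\Wmin$.
\end{lemma}

\begin{proof}
The assignment $\cat I\mapsto\Delta_{\cat I}x$ is a 2-functor $\cat{Cat}\to\Diag(\cat C)$ which commutes with Grothendieck constructions. Let $\mathcal W$ be the preimage of $\Wmin$. We check the conditions of Theorem~\ref{cisinski}. The first follows from (L1). By Lemma~\ref{homotopy}, $\mathcal W$ contains every functor with an adjoint, which gives the second. For the third, $\int_ku/k$ lies in $\mathcal W$ by (L3). The projections $\int_k\cat I/k\to\cat I$ and $\int_k\cat I'/k\to\cat I'$ have left adjoints, so $u\in\mathcal W$.
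\end{proof}

\begin{lemma}\label{theta}
Let $\cat C$ be small. There is a functor $\Theta:\Fun(\cat C^\op,\cat{Cat})\to\Diag(\cat C)$ such that:
\begin{enumerate}
\item $\Theta$ sends pointwise weak homotopy equivalences into $\Wmin$;
\item there is a natural map $\varepsilon:\Theta H\to\id$ with components in $\Wmin$;
\item there is a natural pointwise weak homotopy equivalence $\delta:H\Theta\to\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cat{Tw}$ be the category whose objects are the arrows $t:x\to w$ of $\cat C$, and whose morphisms $t\to t'$ are the pairs $(a:x\to x',\,b:w'\to w)$ with $t=bt'a$. For $X:\cat C^\op\to\cat{Cat}$, define
\[
 \Theta(X)=\mu\big(\cat{Tw}\to\Diag(\cat C),\quad(x\to w)\mapsto\Delta_{X(w)}x\big).
\]
The first claim follows from Lemma~\ref{constant} and (L3).

The nodes of $\Theta H(D)$ are the strings $x\to w\to Dj$, and the value at such a node is $x$. Let $\varepsilon_D$ send this node to $j$, with the composite $x\to Dj$ as its component. There is an isomorphism $\Theta H(D)\cong\mu(j\mapsto\Theta H(\eta Dj))$, which identifies $\varepsilon_D$ with the result of applying $\mu$ to the maps $\varepsilon_{\eta Dj}$. By (L3), we may therefore assume that $D=\eta z$.

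In that case $\varepsilon$ has a section $\sigma$, which picks the node $z=z=z$. Let $e$ be the endomorphism of $\Theta H(\eta z)$ which sends $x\to w\to z$ to $x\to z=z$, with identity components. The arrows
\[
 (x\to w\to z)\;\longleftarrow\;(x\to z=z)\;\longrightarrow\;(z=z=z),
\]
given by $(\id_x,\,w\to z)$ and $(x\to z,\,\id_z)$, form 2-cells $\id\Leftarrow e\Rightarrow\sigma\varepsilon$ of $\Diag(\cat C)$. So $\varepsilon\in\Wmin$ by Lemma~\ref{homotopy}.

Finally, the objects of $z/\Theta(X)$ are the pairs $(z\to x\to w,\,u)$ with $u\in X(w)$. Let $\delta$ send such a pair to the restriction $u|_z\in X(z)$. This is natural in $z$ and $X$. For fixed $z$ it has the section $u\mapsto(z=z=z,\,u)$, and the natural zigzag
\[
 (z\to x\to w,\,u)\;\longleftarrow\;(z=z\to w,\,u)\;\longrightarrow\;(z=z=z,\,u|_z)
\]
shows that it is a weak homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
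The maps inverted by $\im$ form a localizer, by \eqref{immu}. So $\im$ inverts $\Wmin$.

Suppose first that $\cat C$ is small. If $\im$ inverts $\phi$, then $\Theta H(\phi)\in\Wmin$, and hence $\phi\in\Wmin$, by Lemma~\ref{theta}. This proves the first claim, and shows that $H$ and $\Theta$ form a relative equivalence. The nerve functor is part of a relative equivalence between small categories and simplicial sets \cite[VI.3]{Ill}. Hence $\Fun(\cat J,\Diag(\cat C))$ is relatively equivalent to the model category of $(\cat J\times\cat C^\op)$-diagrams of simplicial sets. The latter has localization $\Fun(\cat J,\Psh(\cat C))$ \cite[Theorem~7.9.8]{Cis19}. In a model category, objects which become equivalent are joined by a zigzag of weak equivalences. This proves the second claim.

In general, $\Diag(\cat C)$ and $\Psh(\cat C)$ are the filtered unions of the full subcategories $\Diag(\cat C_0)$ and $\Psh(\cat C_0)$, where $\cat C_0$ ranges over the small full subcategories of $\cat C$. These unions are compatible with $\im$, and every small diagram lies in one of their stages. The first claim follows because a localizer on $\Diag(\cat C)$ restricts to one on $\Diag(\cat C_0)$. The second follows because localization commutes with filtered colimits.
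\end{proof}

\section{Algebras compute homotopy colimits}\label{secrec}

We now prove part~1 of the Main Theorem, in the following stronger form.

\begin{thm}\label{recognition}
Let $(\cat A,W,c)$ be a homotopy algebra, with localization $\gamma:\cat A\to\mathcal A=\cat A[W^{-1}]$.
\begin{enumerate}
\item The $\infty$-category $\mathcal A$ is cocomplete, and $\gamma c(D)\simeq\colim\gamma D$ naturally in $D\in\Diag(\cat A)$.
\item An arrow of $\cat A$ lies in $W$ if and only if $\gamma$ inverts it.
\item For every small $\cat J$, the functor $\Fun(\cat J,\cat A)\to\Fun(\cat J,\mathcal A)$ is a localization at the pointwise weak equivalences.
\end{enumerate}
\end{thm}

The idea is to compare $\cat A$ with the free algebra on it. Throughout, $V=c^{-1}(W)$ denotes the class of morphisms of diagrams which $c$ sends to weak equivalences.

\begin{lemma}\label{tilde}
The class $V$ is a localizer on the free algebra $\Diag(\cat A)$. There is a zigzag
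\begin{equation}\label{zigzag}
 D\;\sim\;\widetilde D\;\longrightarrow\;\eta c(D),
\end{equation}
natural in $D\in\Diag(\cat A)$, in which the last map lies in $V$, and the other maps are pointwise weak equivalences between diagrams of the same shape. Consequently, $\eta$ and $c$ form a relative equivalence between $(\cat A,W)$ and $(\Diag(\cat A),V)$.
\end{lemma}

\begin{proof}
Since $cc_*\sim c\mu$, every morphism $\phi$ of $\Diag(\Diag(\cat A))$ satisfies
\begin{equation}\label{fubini}
 \mu\phi\in V\quad\Longleftrightarrow\quad c_*\phi\in V .
\end{equation}
Condition (L1) for $V$ is clear. If $\phi$ is pointwise in $V$, then $c_*\phi$ is pointwise in $W$, so it lies in $V$, and \eqref{fubini} gives (L3). The map $\cat 2\otimes D\to\cat 1\otimes D$ is isomorphic to the result of applying $\mu$ to the maps $\Delta_{\cat 2}Dj\to\Delta_{\cat 1}Dj$. These lie in $V$ by (L2) for $W$, which gives (L2) for $V$. By Theorem~\ref{free}, $V$ now contains every map inverted by $\im$.

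For $D:\cat J\to\cat A$, let $D/j$ be its restriction to $\cat J/j$, and let $\mathrm{Sl}(D)$ be the diagram of diagrams $j\mapsto D/j$. The maps $D/j\to\eta(Dj)$ and $D/j\to D$ give morphisms
\[
 \eta_*D\;\xleftarrow{\ \alpha\ }\;\mathrm{Sl}(D)\;\xrightarrow{\ \beta\ }\;\eta(D)
\]
of $\Diag(\Diag(\cat A))$, natural in $D$. Put $\widetilde D=c_*\mathrm{Sl}(D)$.

The components of $\alpha$ are inverted by $\im$, because $\cat J/j$ has a terminal object. So $c_*\alpha:\widetilde D\to(c\eta)_*D$ is a pointwise weak equivalence. The zigzag $c\eta\sim\id$ then joins $(c\eta)_*D$ to $D$.

On shapes, $\mu\beta$ is the domain functor from the arrow category of $\cat J$ to $\cat J$. This is right adjoint to $j\mapsto\id_j$, hence cofinal, so $\mu\beta\in V$. By \eqref{fubini}, the map $c_*\beta:\widetilde D\to\eta c(D)$ lies in $V$.

Finally, $c\eta\sim\id$ shows that $\eta(W)\subseteq V$, and \eqref{zigzag} shows that $\eta c\sim\id$.
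\end{proof}

\begin{proof}[Proof of Theorem~\ref{recognition}]
Let $S$ be the class of arrows of $\Psh(\cat A)$ which are equivalent to $\im\phi$ for some $\phi\in V$. We apply the second part of Theorem~\ref{free} to three shapes.
\begin{itemize}
\item Two arrows of $\Diag(\cat A)$ with equivalent images are joined by a zigzag of pointwise maps in $\Wmin\subseteq V$. Hence $\im\phi\in S$ if and only if $\phi\in V$.
\item Every string of three arrows of $\Psh(\cat A)$ lifts to $\Diag(\cat A)$, up to equivalence. Hence $S$ has the 2-out-of-6 property.
\item Every $\cat K$-shaped diagram of arrows in $S$ lifts to a map $\phi$ of $\Fun(\cat K,\Diag(\cat A))$ with components in $V$. Its colimit is $\im(\mu\phi)$ by \eqref{immu}, and $\mu\phi\in V$. Hence $S$ is closed under small colimits.
\end{itemize}
So Lemma~\ref{locallemma} applies to $(\Psh(\cat A),S)$. By Theorem~\ref{free} and Lemma~\ref{tilde}, we have equivalences
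\[
 \Psh(\cat A)[S^{-1}]\;\xleftarrow{\ \im\ }\;\Diag(\cat A)[V^{-1}]\;\xrightarrow{\ c\ }\;\mathcal A .
\]
Therefore $\mathcal A$ is cocomplete, and there is a cocontinuous functor $\ell:\Psh(\cat A)\to\mathcal A$ which inverts exactly $S$, with $\ell\circ\im\simeq\gamma c$. Since $\ell y\simeq\gamma c\eta\simeq\gamma$, we have $\ell\simeq\gamma_!$. This proves the first claim.

If $\gamma$ inverts $f$, then $\ell$ inverts $\im(\eta f)$. So $\eta f\in V$, and $f\in W$. This proves the second claim.

For the third, the same two results identify the localization of $\Fun(\cat J,\cat A)$ with that of $\Fun(\cat J,\Psh(\cat A))$ at the maps which are pointwise in $S$. (These maps lift, by Theorem~\ref{free} for the shape $\cat J\times\cat 2$.) By Lemma~\ref{locallemma}, this localization is $\Fun(\cat J,\mathcal A)$.
\end{proof}

We will often use the following consequence: \emph{a morphism of diagrams lies in $V$ if and only if it induces an equivalence between the colimits in $\mathcal A$}. In particular, a cocone $D\to\eta a$ lies in $V$ if and only if it becomes a colimit cocone.

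The pointwise formula for Kan extensions, which for opfibrations is a colimit over the fibres, now gives the following. It extends the interpretation of partial evaluations in \cite[Section~5.2]{PT} from cocomplete categories to all algebras.

\begin{cor}
Let $\cat A$ be a homotopy algebra. For $D:\cat J\to\cat A$ and a functor $R:\cat J\to\cat K$ between small categories, the diagram $k\mapsto\gamma c(D|_{R/k})$ is the left Kan extension of $\gamma D$ along $R$. For $E:\cat K\to\Diag(\cat A)$, the partial evaluation $\gamma\circ c_*E$ is the left Kan extension of $\gamma\circ\mu E$ along the projection to $\cat K$.
\end{cor}

\section{Coloured diagrams}\label{seccol}

In this section we show that an arbitrary localizer can be traded for a minimal one. Fix a homotopy algebra $(\cat A,W,c)$, with $\gamma:\cat A\to\mathcal A$ and $V$ as in Section~\ref{secrec}.

\begin{thm}\label{colour}
There is a 2-category $\Col(\cat A)$ with small hom-categories and with oplax colimits, together with a DK-equivalence
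\[
 (\cat A,W)\longrightarrow(\Col(\cat A),\Wmin).
\]
The construction is natural with respect to the relative functors $f$ which are cocontinuous on localizations, and $\Col(f)$ preserves the chosen oplax colimits strictly.
\end{thm}

\subsection{The 2-category}

Fix two colours $\red$ and $\blue$. Let $\cat Q$ be the poset of \emph{proper} subsets of $\{\red,\blue\}$, with an arrow $e\to e'$ when $e\supseteq e'$:
\[
 \{\red\}\longrightarrow\varnothing\longleftarrow\{\blue\}.
\]

\begin{deph}
A \emph{colouring} of a small category $\cat J$ assigns to each object $x$ a subset $\chi(x)\subseteq\{\red,\blue\}$, in such a way that $\chi(x)\supseteq\chi(x')$ whenever there is an arrow $x\to x'$. An object is \emph{solid} if it has both colours. We write $\cat J^\circ$ for the full subcategory of solid objects.
\end{deph}

Given a colouring, we form a category $\cat J^+$, which contains $\cat J$ and $\cat Q$ as complementary full subcategories. It has no arrows from $\cat Q$ to $\cat J$. For $x\in\cat J$ and $e\in\cat Q$, it has one arrow $x\to e$ if $\chi(x)\supseteq e$, and none otherwise. We extend the colouring by $\chi(e)=e$. Two properties of $\cat J^+$ will be used repeatedly:
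\begin{itemize}
\item parallel arrows with target in $\cat Q$ are equal;
\item an object has the colour $k$ if and only if it has an arrow to $\{k\}$.
\end{itemize}
Let $\cat A^+$ be $\cat A$ with a new terminal object $\top$ adjoined. A diagram $D:\cat J\to\cat A$ extends uniquely to a diagram $D^+:\cat J^+\to\cat A^+$ sending $\cat Q$ to $\top$.

\begin{deph}
A \emph{coloured diagram} is a triple $(\cat J,\chi,D)$, where $\chi$ is a colouring of $\cat J$ and $D:\cat J\to\cat A$. A 1-cell $(\cat J,\chi,D)\to(\cat J',\chi',D')$ is a morphism $(R,\rho):D^+\to D'^+$ of $\Diag(\cat A^+)$ such that $R$ is the identity on $\cat Q$. The 2-cells are those of $\Diag(\cat A^+)$.

A coloured diagram is \emph{admissible} if $\gamma D$ is the left Kan extension of its restriction to $\cat J^\circ$. That is, for every $x\in\cat J$ the map
\[
 \colim_{x'\in\cat J^\circ/x}\gamma Dx'\longrightarrow\gamma Dx
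\]
is an equivalence. We write $\Col(\cat A)$ for the full sub-2-category of admissible coloured diagrams.
\end{deph}

A 1-cell may send a node into $\cat Q$, which we think of as discarding it. Since $R$ preserves arrows into $\cat Q$, we have $\chi'(Rx)\supseteq\chi(x)$. So solid nodes go to solid nodes, and are never discarded. This gives 2-functors
\[
 F:\Diag(\cat A)\to\Col(\cat A),\qquad G:\Col(\cat A)\to\Diag(\cat A),
\]
where $F$ declares every node solid, and $G$ restricts to the solid nodes. We have $GF=\id$, and the inclusions $\cat J^\circ\subseteq\cat J$ give a natural transformation $\epsilon:FG\to\id$.

\begin{lemma}\label{discard}
Each $\epsilon_Z:FGZ\to Z$ is a homotopy equivalence in $\Col(\cat A)$.
\end{lemma}

\begin{proof}
Let $Z=(\cat J,\chi,D)$. Define $P:\cat J^+\to(\cat J^\circ)^+$ by $Px=x$ if $x$ is solid, and $Px=\chi(x)\in\cat Q$ otherwise. Consider an arrow $x\to x'$. If $x'$ is solid, then so is $x$, and $P$ keeps the arrow. Otherwise $\chi(Px)=\chi(x)\supseteq\chi(x')$, so there is a unique arrow $Px\to Px'$. Thus $P$ is a functor, and it is the identity on $\cat Q$.

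Taking identities at the solid nodes, and the unique maps to $\top$ elsewhere, we obtain a 1-cell $p:Z\to FGZ$ with $p\epsilon_Z=\id$. The arrows $x\to Px$ of $\cat J^+$, which are identities for solid $x$, form a 2-cell $\id\Rightarrow\epsilon_Zp$.
\end{proof}

\subsection{Oplax colimits}

Let $Z:\cat I\to\Col(\cat A)$ be a diagram. Write $Zi=(\cat J_i,\chi_i,D_i)$, and let $R_f:\cat J_i^+\to\cat J_{i'}^+$ be the functor underlying $Zf$. Let $Z^+$ be the diagram $i\mapsto D_i^+$ in $\Diag(\cat A^+)$. We colour the shape $\int_i\cat J_i^+$ of $\mu(Z^+)$ by
\begin{equation}\label{mix}
 \chi(i,x)=\bigcup_{f:i\to i'}\chi_{i'}(R_fx).
\end{equation}
This is a colouring. Indeed, an arrow $(i,x)\to(i',x')$ over $f$ gives an arrow $R_{gf}x\to R_gx'$ for each $g:i'\to i''$, and so $\chi(i,x)\supseteq\chi(i',x')$. Note that $\chi(i,e)=e$ for $e\in\cat Q$.

Let $\cat J$ be the full subcategory on the pairs $(i,x)$ with $x\in\cat J_i$, and let $D$ be the restriction of $\mu(Z^+)$ to $\cat J$. We put
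\[
 \hat c(Z)=(\cat J,\chi,D).
\]
By \eqref{mix}, a node receives every colour that it can acquire along an arrow of $\cat I$. Hence $\cat J^\circ$ contains $\int_i\cat J_i^\circ$, and \emph{it may be larger}. The inclusion gives a morphism of diagrams
\[
 \kappa_Z:\mu(G_*Z)\longrightarrow G\hat c(Z).
\]

\begin{lemma}\label{colimits}
The coloured diagram $\hat c(Z)$ is admissible, and it is an oplax colimit of $Z$ in $\Col(\cat A)$. The maps $\kappa_Z$ lie in $V$, and they are natural in $Z\in\Diag(\Col(\cat A))$. The 2-functor $F$ preserves the chosen oplax colimits.
\end{lemma}

\begin{proof}
Put $\cat J_0=\int_i\cat J_i^\circ$, a full subcategory of $\cat J^\circ$. For $(i,x)\in\cat J$, the inclusion
\[
 \cat J_i^\circ/x\longrightarrow\cat J_0/(i,x)
\]
has a left adjoint, given by transport into the fibre over $i$. (Here we use that the $R_f$ preserve solid nodes.) So it is cofinal. Since each $Zi$ is admissible, $\gamma D$ is the left Kan extension of its restriction to $\cat J_0$. By transitivity of Kan extensions \cite[4.3.2.8]{HTT}, it is then also the left Kan extension of its restriction to $\cat J^\circ$. Thus $\hat c(Z)$ is admissible. Moreover, the colimits of $\gamma D$ over $\cat J_0$ and over $\cat J^\circ$ both agree with its colimit over $\cat J$, so $\kappa_Z\in V$.

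Let $q:\int_i\cat J_i^+\to\cat J^+$ be the functor which is the identity on $\cat J$ and sends $(i,e)$ to $e$. Then $\mu(Z^+)=D^+q$. By Proposition~\ref{oplaxalg}, a lax cocone under $Z$ with tip $(\cat J',\chi',D')$ is the same as a morphism $(R,\rho):\mu(Z^+)\to D'^+$ with $R(i,e)=e$ for all $i$ and $e$. We claim that such a morphism factors uniquely through $(q,\id)$.

The factorization must agree with $(R,\rho)$ on $\cat J$ and be the identity on $\cat Q$. To define it on the arrows from $\cat J$ to $\cat Q$, we need $\chi'(R(i,x))\supseteq\chi(i,x)$. If $k\in\chi(i,x)$, then by \eqref{mix} there is an arrow $(i,x)\to(i',\{k\})$. Its image is an arrow $R(i,x)\to\{k\}$, as needed. All remaining functoriality and naturality conditions compare parallel arrows with target in $\cat Q$ or equal to $\top$, and so they hold. For the same reason, 2-cells factor uniquely as well. Hence $\hat c(Z)$ is an oplax colimit.

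This description shows that $\hat c$ acts on morphisms of diagrams as $\mu$ does, followed by $q$. So $\kappa$ is natural. If all nodes of all the $Zi$ are solid, the construction reduces to $\mu$, which proves the last claim.
\end{proof}

\subsection{Forcing the colimits}

From now on, $\Wmin$ refers to the pseudoalgebra $(\Col(\cat A),\hat c)$. Since $F$ preserves oplax colimits,
\[
 V'=F^{-1}(\Wmin)
\]
is a localizer on $\Diag(\cat A)$. By Theorem~\ref{free}, it contains the maps inverted by $\im$. The next lemma is the reason for using colours.

\begin{lemma}\label{forcing}
Every cocone $D\to\eta a$ which becomes a colimit cocone in $\mathcal A$ lies in $V'$.
\end{lemma}

\begin{proof}
View the cocone as a diagram $D^\triangleright$ on the category $\cat J^\triangleright$, obtained from the shape $\cat J$ of $D$ by adjoining a terminal object $t$. For a proper subset $e$ of $\{\red,\blue\}$, let $Z_e$ be the diagram $D^\triangleright$ with $\cat J$ solid and $\chi(t)=e$. It is admissible by hypothesis. The identity of $D^\triangleright$ gives 1-cells
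\[
 Z_{\{\red\}}\longleftarrow Z_\varnothing\longrightarrow Z_{\{\blue\}},
\]
which form a diagram $Z$ of shape $\Gamma=\cat Q^\op$ in $\Col(\cat A)$.

The diagram $G_*Z$ is constant at $D$. By Lemmas~\ref{discard} and~\ref{homotopy}, the maps $\epsilon:FD\to Z_e$ lie in $\Wmin$. By (L3), so does the induced map of oplax colimits, which is the composite
\[
 F(\Gamma\otimes D)\xrightarrow{\ F\kappa_Z\ }FG\hat c(Z)\xrightarrow{\ \epsilon\ }\hat c(Z).
\]
The second arrow also lies in $\Wmin$. Therefore $\kappa_Z\in V'$.

Now $\hat c(Z)$ has shape $\Gamma\times\cat J^\triangleright$. By \eqref{mix}, the nodes $(\{\red\},t)$ and $(\{\blue\},t)$ keep their single colours, while $(\varnothing,t)$ acquires both. So $G\hat c(Z)$ has shape
\[
 \cat T=(\Gamma\times\cat J)\cup\{(\varnothing,t)\},
\]
and we have the following commutative diagram in $\Diag(\cat A)$.
\[
\begin{tikzcd}
 \Gamma\otimes D \arrow[r,"\kappa_Z"] \arrow[d] & G\hat c(Z) \arrow[d] & \\
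 D \arrow[r] & D^\triangleright \arrow[r] & \eta a
\end{tikzcd}
\]
The vertical maps are given by the projections $\Gamma\times\cat J\to\cat J$ and $\cat T\to\cat J^\triangleright$. Both have the left adjoint $x\mapsto(\varnothing,x)$, so $\im$ inverts the vertical maps. It also inverts $D^\triangleright\to\eta a$, since $t$ is terminal. These three maps thus lie in $V'$, and by 2-out-of-3 so does $D\to\eta a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{colour}]
We show that
\begin{equation}\label{wmin}
 \Wmin=G^{-1}(V).
\end{equation}
The class $V$ is a localizer, and $\kappa:\mu G_*\to G\hat c$ is natural with components in $V$. It follows that $G^{-1}(V)$ is a localizer, and so it contains $\Wmin$.

For the converse, we first check that $V\subseteq V'$. If $w:a\to a'$ lies in $W$, then $\eta a\to\eta a'$ becomes a colimit cocone. So $\eta(W)\subseteq V'$ by Lemma~\ref{forcing}. Since $D\cong\mu(\eta_*D)$, condition (L3) shows that $V'$ contains all pointwise weak equivalences between diagrams of the same shape. It contains $\widetilde D\to\eta c(D)$, again by Lemma~\ref{forcing}. Hence the whole natural zigzag \eqref{zigzag} lies in $V'$. For $\phi\in V$ we have $\eta c(\phi)\in\eta(W)\subseteq V'$, and the zigzag gives $\phi\in V'$.

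Now let $\psi$ be a 1-cell with $G\psi\in V$. Then $FG\psi\in\Wmin$. Since $\epsilon$ is natural with components in $\Wmin$, we get $\psi\in\Wmin$. This proves \eqref{wmin}.

By \eqref{wmin}, $F$ and $G$ form a relative equivalence between $(\Diag(\cat A),V)$ and $(\Col(\cat A),\Wmin)$. Together with Lemma~\ref{tilde}, this shows that $F\eta$ is a DK-equivalence.

Finally, put $\Col(f)(\cat J,\chi,D)=(\cat J,\chi,fD)$. This preserves admissibility when $f$ is cocontinuous on localizations. It commutes strictly with $\hat c$, so it preserves $\Wmin$, and it commutes strictly with $F\eta$.
\end{proof}

\section{Cocomplete \texorpdfstring{$\infty$}{infinity}-categories are algebras}\label{secclass}

\subsection{Weak morphisms}

\begin{deph}
A \emph{weak morphism} between homotopy algebras is a relative functor $f$ such that $fc\sim cf_*$.
\end{deph}

A strong morphism of pseudoalgebras is a weak morphism, because it pulls localizers back to localizers.

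\begin{lemma}\label{weak}
A relative functor between homotopy algebras is a weak morphism if and only if it is cocontinuous on localizations.
\end{lemma}

\begin{proof}
By Theorem~\ref{recognition}, every diagram of ordinary shape in the localization is equivalent to some $\gamma\widetilde D$, and its colimit cocone is the image of $\widetilde D\to\eta c(D)$. If $fc\sim cf_*$, then $f_*$ preserves the class $V$. So it takes these cocones to colimit cocones.

Conversely, suppose that it does so. Then we have the natural zigzag of weak equivalences
\[
 cf_*D\;\sim\;cf_*\widetilde D\;\longrightarrow\;cf_*\eta c(D)=c\eta(fc(D))\;\sim\;fc(D).\qedhere
\]
\end{proof}

\subsection{The equivalence of homotopy theories}

Let $\cat{HoAlg}$ be the huge category of homotopy algebras and weak morphisms. Let $\cat{Alg}$ and $\cat{Oplax}$ be the categories of pseudoalgebras and of 2-categories with chosen oplax colimits, respectively, with their minimal localizers and with weak morphisms. Let $\cat{CAT}^{\mathrm{cc}}_\infty$ be the $\infty$-category of cocomplete $\infty$-categories and cocontinuous functors. The following gives parts~2 and~3 of the Main Theorem.

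\begin{thm}\label{classification}
After inverting the DK-equivalences, the forgetful functors and the localization functor become equivalences of $\infty$-categories
\[
 \cat{Oplax}[\mathrm{DK}^{-1}]\;\simeq\;\cat{Alg}[\mathrm{DK}^{-1}]\;\simeq\;\cat{HoAlg}[\mathrm{DK}^{-1}]\;\simeq\;\cat{CAT}^{\mathrm{cc}}_\infty .
\]
In particular, every cocomplete $\infty$-category is equivalent to $\Lambda(\cat A)$ for a 2-category $\cat A$ with oplax colimits.
\end{thm}

We use the following known result, applied to the category $\cat{RelCAT}$ of all large relative categories, locally small or not.

\begin{thm}[Barwick and Kan \cite{BKa,BKb}, see also \cite{MG}]\label{barwickkan}
The category $\cat{RelCAT}$ has a model structure with functorial factorizations, whose weak equivalences are the DK-equivalences, and in which every cofibrant object is a relative poset. Localization induces an equivalence from $\cat{RelCAT}[\mathrm{DK}^{-1}]$ to the $\infty$-category of large $\infty$-categories.
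\end{thm}

\begin{lemma}\label{freemodel}
Let $\cat B$ be a locally small relative category whose localization $\gamma:\cat B\to\mathcal B$ is cocomplete. Let $V_{\cat B}$ be the class of morphisms of diagrams inverted by $D\mapsto\colim\gamma D$. Then $V_{\cat B}$ is a localizer on $\Diag(\cat B)$, and $\eta:\cat B\to(\Diag(\cat B),V_{\cat B})$ is a DK-equivalence.
\end{lemma}

\begin{proof}
The functor in question is $\gamma_!\circ\im$, so $V_{\cat B}$ is a localizer by \eqref{immu}. Let $S$ be the class of arrows inverted by $\gamma_!$. By Theorem~\ref{free}, $\Diag(\cat B)[V_{\cat B}^{-1}]$ is the target of the localization $\ell:\Psh(\cat B)\to\mathcal D=\Psh(\cat B)[S^{-1}]$. The functors $\eta$ and $\gamma_!$ induce $s:\mathcal B\to\mathcal D$ and $k:\mathcal D\to\mathcal B$ with $ks\simeq\id$.

By Lemma~\ref{locallemma}, $\mathcal D$ is cocomplete, $\ell$ and $k$ are cocontinuous, and every arrow of $\mathcal D$ is equivalent to one in the image of $\ell$. The last property shows that $k$ is conservative. Since $ks\simeq\id$, it follows that $s$ is cocontinuous. So $sk\ell$ and $\ell$ are cocontinuous functors on $\Psh(\cat B)$ which agree on $\cat B$. They are therefore equivalent, and $sk\simeq\id$.
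\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
Let $\cat{Rel}^{\mathrm{cc}}\subseteq\cat{RelCAT}$ be the preimage of $\cat{CAT}^{\mathrm{cc}}_\infty$. By Theorem~\ref{barwickkan} and Lemma~\ref{restrict},
\[
 \cat{Rel}^{\mathrm{cc}}[\mathrm{DK}^{-1}]\simeq\cat{CAT}^{\mathrm{cc}}_\infty .
\]
Let $\cat X$ be any of $\cat{Oplax}$, $\cat{Alg}$ and $\cat{HoAlg}$. By Theorem~\ref{recognition} and Lemma~\ref{weak}, there is a fully faithful forgetful functor $U:\cat X\to\cat{Rel}^{\mathrm{cc}}$. It suffices to show that $U$ is part of a relative equivalence.

For locally small $\cat B$ in $\cat{Rel}^{\mathrm{cc}}$, put
\[
 M_0(\cat B)=\Col\big(\Diag(\cat B),V_{\cat B},\mu\big).
\]
By Lemma~\ref{freemodel} and Theorem~\ref{colour}, this is a functor with values in $\cat{Oplax}$, and there is a natural DK-equivalence $\cat B\to UM_0(\cat B)$. For general $\cat B$, let $\cat B'\to\cat B$ be its functorial cofibrant replacement. The category $\cat B'$ is a poset, and so it is locally small. Put $M(\cat B)=M_0(\cat B')$. The zigzags of DK-equivalences
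\[
 \cat B\longleftarrow\cat B'\longrightarrow UM(\cat B)
 \qquad\text{and}\qquad
 \cat A\longrightarrow M_0(U\cat A)\longleftarrow M(U\cat A)
\]
are natural in $\cat B\in\cat{Rel}^{\mathrm{cc}}$ and $\cat A\in\cat X$. The second one lies in $\cat X$ because $U$ is fully faithful. Hence $UM\sim\id$ and $MU\sim\id$.
\end{proof}

\begin{remark}
The functor $M$ takes values in 2-functors which preserve oplax colimits strictly. So every cocontinuous functor is equivalent to one induced by such a 2-functor. On the other hand, the comparison $\cat A\to\Col(\cat A)$ is only a weak morphism. We do not know whether Theorem~\ref{classification} remains true if only strong morphisms are allowed.
\end{remark}

\subsection{Comparison with the usual models}

Homotopy colimits in a model category satisfy the Fubini law up to weak equivalence \cite[Theorem~26.8]{CS}. One might hope to obtain a pseudoalgebra by choosing them more carefully, without changing the category. In the pointed case this is almost never possible.

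\begin{prop}\label{nogo}
Let $(\cat A,c)$ be a pseudoalgebra such that $\cat A$ has a zero object, and let $W$ be any localizer. Then $\Sigma^2X\simeq0$ for every object $X$ of $\cat A[W^{-1}]$. In particular, if $\cat A[W^{-1}]$ is stable, it is zero.
\end{prop}

\begin{proof}
The localization $\gamma$ preserves initial and terminal objects, so its target is pointed. Let $o$ be the value of $c$ on the empty diagram. Then $\gamma o\simeq0$ by Theorem~\ref{recognition}. The map $\cat 2\otimes o\to\cat 1\otimes o$ is an isomorphism in $\cat A$, because $cc_*\cong c\mu$ and a Grothendieck construction of empty categories is empty.

Fix $a\in\cat A$. For a small category $\cat U$, let $\cat U^\triangleleft$ be $\cat U$ with an initial object adjoined. Let $D_{\cat U}:\cat U^\triangleleft\to\cat A$ be constant at $o$ on $\cat U$, and send the new object to $a$ and the new arrows to the zero map. This defines a functor $T:\cat{Cat}\to\cat A$ by $T(\cat U)=c(D_{\cat U})$. By Theorem~\ref{recognition}, $\gamma T(\cat U)$ is naturally the cofibre of $|\cat U|\otimes\gamma a\to\gamma a$. So $\gamma T$ preserves homotopy pushouts, vanishes on $\cat 1$, and takes a model of the circle to $\Sigma^2\gamma a$.

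Let $E:\cat U^\triangleleft\to\Diag(\cat A)$ be constant at $\Delta_{\cat 2}o$ on $\cat U$, and send the new object to $\eta a$, mapped to the initial node of $\Delta_{\cat 2}o$. Then $\mu E\cong D_{\cat U\times\cat 2}$. The projection $E\to\eta_*D_{\cat U}$ becomes an isomorphism under $c_*$. Hence $T(\cat U\times\cat 2)\to T(\cat U)$ is an isomorphism. Its two sections must then coincide, and so $T$ takes \emph{equal} values on functors which are related by a natural transformation.

Now let $\cat U$ be the poset $\{x_1,x_2<y_1,y_2\}$, which is a model of the circle. It is the homotopy pushout of the subposets $\cat U_i=\{x_1,x_2,y_i\}$ along their intersection. Let $k:\cat U\to\cat U$ be constant at $x_1$. Each inclusion $u_i:\cat U_i\to\cat U$ is joined to $ku_i$ by a zigzag of natural transformations, so $T(k)T(u_i)=T(u_i)$. Since $\cat A$ is an ordinary category, $T(k)$ is thus an endomorphism of the cocone with tip $T(\cat U)$. This cocone becomes a pushout under $\gamma$, so $\gamma T(k)$ is an equivalence. But it factors through $\gamma T(\cat 1)\simeq0$. Hence $\Sigma^2\gamma a\simeq0$.
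\end{proof}

Thus pointed spaces, spectra, and chain complexes over a nonzero ring carry no pseudoalgebra structure for which their usual weak equivalences form a localizer. By Theorem~\ref{classification}, their homotopy theories are nevertheless presented by pseudoalgebras, necessarily without a zero object.

\appendix

\section{Some theory of localizations}\label{app}

The first lemma is a special case of the theory in \cite[Chapter~7]{Cis19}. We include a direct proof.

\begin{lemma}\label{locallemma}
Let $\mathcal E$ be a cocomplete $\infty$-category. Let $S$ be a class of arrows which contains the equivalences, has the 2-out-of-6 property, and is closed under small colimits in the $\infty$-category of arrows. Let $\ell:\mathcal E\to\mathcal E[S^{-1}]$ be the localization.
\begin{enumerate}
\item Every arrow $\ell x\to\ell z$ has the form $\ell(s)^{-1}\ell(f)$ with $s\in S$, and $\ell$ inverts exactly $S$.
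\item The $\infty$-category $\mathcal E[S^{-1}]$ is cocomplete, and $\ell$ is cocontinuous. A functor $g$ out of $\mathcal E[S^{-1}]$ is cocontinuous whenever $g\ell$ is.
\item For every small category $\cat J$, the functor $\Fun(\cat J,\mathcal E)\to\Fun(\cat J,\mathcal E[S^{-1}])$ is a localization at the maps which are pointwise in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
A pushout of $s\in S$ is a colimit of $s$ and two identities, so it lies in $S$. For $z\in\mathcal E$, let $S_z$ be the full subcategory of $\mathcal E_{z/}$ on the arrows in $S$. It contains the initial object and is closed under weakly contractible small colimits, so it is cocomplete. Hence colimits of large spaces indexed by $S_z$ commute with small limits \cite[5.3.3.3]{HTT}. It follows that the presheaf
\[
 R_z(x)=\colim_{z'\in S_z}\Map(x,z')
\]
takes small colimits to limits.

We claim that $R_z$ inverts each $s:x\to x'$ in $S$. Take a point of $R_z(x)$, represented by a map $x\to z_0$. The functor $S_{z_0}\simeq(S_z)_{z_0/}\to S_z$ is cofinal, since $S_z$ is filtered. So the fibre of $R_z(x')\to R_z(x)$ over this point is
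\[
 \colim_{z'\in S_{z_0}}\Map_{z_0/}(z_0\sqcup_xx',\,z').
\]
This is the colimit of a corepresentable functor on $S_{z_0}$, and so it is contractible.

If a presheaf $X$ inverts $S$, then $\Map(R_z,X)\simeq\lim_{z'}X(z')\simeq X(z)$, because $S_z$ is weakly contractible. The presheaf $\Map(\ell-,\ell z)$ has the same universal property among those inverting $S$. Hence
\[
 R_z\simeq\Map(\ell-,\ell z).
\]
This shows that $\ell$ is cocontinuous, and gives the description of the arrows. If $\ell$ inverts $f:x\to z$, then $R_x(z)\to R_x(x)$ is an equivalence, and so $gf\in S$ for some $g$. In the same way $hg\in S$ for some $h$. By 2-out-of-6, $f\in S$.

By the description of the arrows, every span in $\mathcal E[S^{-1}]$ lifts to $\mathcal E$ up to equivalence, as does every small family of objects. The second claim follows, since existence and preservation of colimits can be tested on coproducts and pushouts \cite[4.4.2.6, 4.4.2.7]{HTT}.

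For the third claim, the pointwise class $S_{\cat J}$ in $\Fun(\cat J,\mathcal E)$ satisfies the same hypotheses as $S$. So the comparison functor
\[
 \Psi:\Fun(\cat J,\mathcal E)[S_{\cat J}^{-1}]\longrightarrow\Fun(\cat J,\mathcal E[S^{-1}])
\]
is a cocontinuous functor between cocomplete $\infty$-categories. Evaluation at $j$ and its left adjoint $j_!:x\mapsto\coprod_{\cat J(j,-)}x$ respect the classes $S_{\cat J}$ and $S$, so their adjunction descends to the localizations. Therefore $\Psi$ is an equivalence on the space of maps from $j_!x$ to any $Y$: both sides are $\Map(\ell x,\ell Yj)$. The objects $j_!x$ generate the source under small colimits, so $\Psi$ is fully faithful. Their images generate the target, so it is essentially surjective.
\end{proof}

\begin{lemma}\label{restrict}
Let $\cat M$ be a model category with functorial factorizations, with localization $\cat M\to\mathcal M$. Let $\mathcal M'\subseteq\mathcal M$ be a subcategory which contains every equivalence out of any of its objects, and let $\cat M'$ be its preimage. Then $\cat M'\to\mathcal M'$ is a localization at the weak equivalences.
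\end{lemma}

\begin{proof}
The \emph{Rezk nerve} of a relative category is the simplicial space whose $n$-th term is the classifying space of the category of strings of $n$ arrows and pointwise weak equivalences. The complete Segal space which it generates is that of the localization \cite{MG}. The Rezk nerve of $\cat M$ is already a complete Segal space \cite{BKc}, so its $n$-th term is $\Map([n],\mathcal M)$. The Rezk nerve of $\cat M'$ consists, in each degree, of the connected components which make up $\Map([n],\mathcal M')$. It is therefore the complete Segal space of $\mathcal M'$.
\end{proof}

\end{document}
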